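\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Large Ensemble Convergence\\
of the Square Root Ensemble Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unbiased square root ensemble filter updates a sample of $N$ states so that
its mean and covariance obey the Kalman formulas. For a linear model and an
initial distribution with finite moments of every order, Kwiatkowski and
Mandel proved that these statistics approach those of the Kalman filter at the
rate $1/\sqrt{N}$ in every $L^{p}$, $1\leq p<\infty$, with constants
independent of the dimension, which may be infinite. We give a short,
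self-contained proof. Both statistics at time $k$ can be read off one linear
equation, whose coefficients are affine in the initial mean and covariance.
Subtracting the equations of the two filters bounds the error by a constant
times $\varepsilon+\varepsilon^{2}$, where $\varepsilon$ is the initial
sampling error, and a counting argument bounds the moments of $\varepsilon$.
The constants are explicit, and the number of moments needed does not grow
with $k$.
\end{abstract}

\section{Introduction}

In data assimilation, the state of a system is tracked by alternating a model
forecast with an analysis step, which corrects the forecast by observations.
The Kalman filter carries a mean and a covariance through this cycle. When the
covariance is too large to handle, ensemble filters carry a sample of $N$
states instead. Unbiased square root filters \cite{Livings,Tippett} choose the
analysis ensemble deterministically, so that the sample mean and covariance
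undergo exactly the Kalman update.

One would like to recover the Kalman filter as $N\rightarrow\infty$. For the
ensemble filter with perturbed data, this was established in finite dimension
in \cite{LeGland,MCB}. For square root filters, Kwiatkowski and Mandel
\cite[Theorem~6.1]{KM} obtained the rate $1/\sqrt{N}$ in every $L^{p}$, in any
separable Hilbert space. Their proof follows the error one step at a time. It
derives continuity estimates for the gain, the covariance update, and the mean
update, converts the last two into $L^{p}$ estimates, and combines them with a
priori bounds in an induction which doubles the exponent $p$ at each step. The
induction starts from the Marcinkiewicz--Zygmund inequality in Hilbert space,
quoted from the theory of Banach spaces of type~2. Induction over time is also
used in the bounds in terms of effective dimension in
\cite[Appendix~A.4]{AS}, and in the mean field analysis of nonlinear models in
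\cite{LS}. Under further hypotheses, Riccati stability theory reduces the
error to the initial sampling error uniformly in time. This is done in
\cite{TM} for controllable and observable systems in continuous time, and in
\cite{CSW} for hyperbolic detectable systems in discrete time, in both cases
in finite dimension and for a Gaussian initial distribution.

We prove the theorem of \cite{KM} in its full generality without estimating
any individual step of the filter. The idea is to combine the mean $x_{k}$ and
the covariance $Q_{k}$ at time $k$ into the vector $x_{k}+Q_{k}v$, with $v$
arbitrary. This vector is the state at time $k$ of a free run of the model,
whose starting point $u$ solves a linear equation
\[
(I+Q_{0}S)u=x_{0}+Q_{0}h.
\]
Here the operator $S\geq0$ and the vector $h$ do not depend on
$(x_{0},Q_{0})$. The ensemble filter leads to the same equation, with the
initial sample statistics in place of $(x_{0},Q_{0})$. One subtraction
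therefore controls the mean and the covariance after any number of steps. No
bound on the gain, a priori estimate, or induction in $L^{p}$ is needed.
Probability enters only at time zero, where it is enough to treat even
exponents, and for these a count of terms replaces the Marcinkiewicz--Zygmund
inequality.

The ingredients have a history. From \cite{KM} we take the observation that
the ensemble statistics follow the Kalman recursion, and the treatment of the
sample covariance in the Hilbert--Schmidt norm. For $v=0$, the equation above
expresses the classical equivalence of the Kalman filter with least squares
over the whole time window, or 4D-Var \cite{Hunt,Jazwinski,LiNavon}, and
affine expressions such as $x_{k}+Q_{k}v$ are familiar from the sweep method
of optimal control \cite{BrysonHo}. The corresponding closed formula for the
covariance, with singular $Q_{0}$ allowed, is given for invertible matrix
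models by Bocquet et al.\ \cite[Section~2]{Bocquet}. The covariance part of
our subtraction is a form of the well-known product formula for the difference
of two solutions of a Riccati recursion; see \cite{DH}. The count of terms is
the one in Cantelli's fourth moment proof of the strong law of large numbers
\cite[Section~6]{Billingsley}, carried out for any even moment. Our
contribution is the combination of these ideas into a short proof, in which
none of the cited results is assumed.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:algorithms}
states the two filters. The linear equation and the subtraction are in
Section~\ref{sec:continuity}. The initial sampling error is estimated in
Section~\ref{sec:lln}, and the theorem follows in
Section~\ref{sec:convergence}.

\section{Notation and background}
\label{sec:notation}

The state space $V$ and the data spaces are real separable Hilbert spaces of
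finite or infinite dimension, and all operators are bounded and linear. We
write $|\cdot|$ for the norm of a vector and for the operator norm. The
relation $A\geq0$ means that $A$ is self-adjoint and positive semidefinite,
and $A>0$ means that $A-\alpha I\geq0$ for some $\alpha>0$, so that $A^{-1}$
is bounded. If $P,S\geq0$, then $I+PS$ is invertible, and
\begin{equation}
|(I+PS)^{-1}|\leq1+|P||S|. \label{eq:inverse}
\end{equation}
Indeed, multiplication on either side shows that the inverse is
$I-PS^{1/2}(I+S^{1/2}PS^{1/2})^{-1}S^{1/2}$, and the inverse in the middle has
norm at most one because $S^{1/2}PS^{1/2}\geq0$.

For $u,v\in V$, let $u\otimes v$ be the operator
$w\mapsto\langle v,w\rangle u$. The Hilbert--Schmidt operators on $V$ form a
separable Hilbert space $\mathrm{HS}(V)$, with
$|A|_{\mathrm{HS}}^{2}=\sum_{i}|Ae_{i}|^{2}$ for any orthonormal basis
$\{e_{i}\}$, and
\begin{equation}
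|A|\leq|A|_{\mathrm{HS}},\qquad|u\otimes v|_{\mathrm{HS}}=|u||v|.
\label{eq:HS}
\end{equation}
In $\mathbb{R}^{n}$, these are the matrix $uv^{\ast}$ and the Frobenius norm.

For a random element $X$ of a separable Hilbert space, put
$\Vert X\Vert_{p}=(E|X|^{p})^{1/p}$, which is nondecreasing in $p$. If $X$
takes values in $V$ and $\Vert X\Vert_{2}<\infty$, its covariance is
$E((X-EX)\otimes(X-EX))$, where the expectation exists in $\mathrm{HS}(V)$ by
(\ref{eq:HS}). The sample mean and covariance of an ensemble
$X_{1},\ldots,X_{N}$ are
\[
\overline{X}=\frac{1}{N}\sum_{i=1}^{N}X_{i}\qquad\text{and}\qquad
\frac{1}{N}\sum_{i=1}^{N}(X_{i}-\overline{X})\otimes(X_{i}-\overline{X})\geq0.
\]

\section{The algorithms and their basic properties}
\label{sec:algorithms}

For each time $k\geq1$, we are given a model $u\mapsto M_{k}u+b_{k}$ on $V$,
an observation operator $H_{k}$, a data vector $d_{k}$, and a data error
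covariance $R_{k}>0$. None of these is random.

\begin{algorithm}[Kalman filter]\label{alg:kf}
Start from $x_{0}\in V$ and $Q_{0}\geq0$. For $k\geq1$, compute the forecast,
the gain, and the analysis by
\begin{gather}
x_{k}^{\mathrm{f}}=M_{k}x_{k-1}+b_{k},\qquad
Q_{k}^{\mathrm{f}}=M_{k}Q_{k-1}M_{k}^{\ast},\label{eq:forecast}\\
K_{k}=Q_{k}^{\mathrm{f}}H_{k}^{\ast}
(H_{k}Q_{k}^{\mathrm{f}}H_{k}^{\ast}+R_{k})^{-1},\label{eq:gain}\\
x_{k}=(I-K_{k}H_{k})x_{k}^{\mathrm{f}}+K_{k}d_{k},\qquad
Q_{k}=(I-K_{k}H_{k})Q_{k}^{\mathrm{f}}.\label{eq:analysis}
\end{gather}
\end{algorithm}

We use the gain only through the following rearrangement of (\ref{eq:gain}):
\begin{equation}
(I-K_{k}H_{k})Q_{k}^{\mathrm{f}}H_{k}^{\ast}=K_{k}R_{k}. \label{eq:KR}
\end{equation}
It gives
$Q_{k}=(I-K_{k}H_{k})Q_{k}^{\mathrm{f}}(I-K_{k}H_{k})^{\ast}
+K_{k}R_{k}K_{k}^{\ast}$. Thus the covariances remain positive semidefinite,
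and the inverse in (\ref{eq:gain}) exists at every step.

\begin{algorithm}[Unbiased square root filter]\label{alg:srf}
Start from an ensemble $X_{1},\ldots,X_{N}$ in $V$. At time $k\geq1$, apply
the model $u\mapsto M_{k}u+b_{k}$ to every member. Then replace this forecast
ensemble by an analysis ensemble, whose sample mean and covariance are
obtained from those of the forecast ensemble by
(\ref{eq:gain})--(\ref{eq:analysis}). Any construction with this property is
allowed.
\end{algorithm}

Denote by $(x_{k}^{N},Q_{k}^{N})$ the sample mean and covariance of the
analysis ensemble at time $k$, or of the initial ensemble if $k=0$. An affine
map of the members transforms the sample mean and covariance as in
(\ref{eq:forecast}). Hence, as observed in \cite{KM}, \emph{the sequence
$(x_{k}^{N},Q_{k}^{N})$ is the output of Algorithm~\ref{alg:kf} started from
$(x_{0}^{N},Q_{0}^{N})$.}

\section{Continuity of the filter in the initial statistics}
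\label{sec:continuity}

\subsection{One equation for all steps}

Let $\psi_{k}(u)$ be the state at time $k$ of the model run from $u$ without
data, and let $T_{k}$ be the linear part of $\psi_{k}$:
\[
\psi_{0}(u)=u,\quad\psi_{k}(u)=M_{k}\psi_{k-1}(u)+b_{k},\qquad
T_{0}=I,\quad T_{k}=M_{k}T_{k-1}.
\]
Collect the observations up to time $k$ in
\[
g_{k}(u)=\sum_{j=1}^{k}T_{j}^{\ast}H_{j}^{\ast}R_{j}^{-1}
\bigl(d_{j}-H_{j}\psi_{j}(u)\bigr),\qquad
S_{k}=\sum_{j=1}^{k}T_{j}^{\ast}H_{j}^{\ast}R_{j}^{-1}H_{j}T_{j}\geq0,
\]
so that $g_{k}(u)=g_{k}(0)-S_{k}u$. None of these objects depends on
$(x_{0},Q_{0})$.

\begin{lemma}\label{lem:equation}
Let $(x_{k},Q_{k})$ be given by Algorithm~\ref{alg:kf}. For every $k\geq0$ and
$v\in V$, the equation
\begin{equation}
u=x_{0}+Q_{0}\bigl(T_{k}^{\ast}v+g_{k}(u)\bigr) \label{eq:u}
\end{equation}
has a unique solution $u$, and $x_{k}+Q_{k}v=\psi_{k}(u)$.
\end{lemma}

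\begin{proof}
The equation is linear in $u$, with the operator $I+Q_{0}S_{k}$, which is
invertible by (\ref{eq:inverse}). For $k=0$, the claimed identity is
(\ref{eq:u}) itself. Assume it for $k-1$ and all $v$. Omit the index $k$ from
$M,H,R,K,d$, and put
\[
z=\psi_{k}(u),\qquad y=v+H^{\ast}R^{-1}(d-Hz).
\]
Then $T_{k}^{\ast}v+g_{k}(u)=T_{k-1}^{\ast}M^{\ast}y+g_{k-1}(u)$, so $u$ also
solves (\ref{eq:u}) at time $k-1$, with $M^{\ast}y$ in place of $v$. Therefore
$x_{k-1}+Q_{k-1}M^{\ast}y=\psi_{k-1}(u)$, and applying the model gives
$x_{k}^{\mathrm{f}}+Q_{k}^{\mathrm{f}}y=z$. Multiply by $I-KH$ and use
(\ref{eq:KR}) to get
\[
(I-KH)x_{k}^{\mathrm{f}}+Q_{k}v+K(d-Hz)=z-KHz.
\]
After cancelling $KHz$, this is $x_{k}+Q_{k}v=z$.
\end{proof}

To see where (\ref{eq:u}) comes from, note that for $Q_{0}>0$ it is the
condition for $u$ to minimize
\[
\tfrac{1}{2}|Q_{0}^{-1/2}(u-x_{0})|^{2}
+\tfrac{1}{2}\sum_{j=1}^{k}|R_{j}^{-1/2}(d_{j}-H_{j}\psi_{j}(u))|^{2}
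-\langle v,\psi_{k}(u)\rangle,
\]
the 4D-Var cost with a linear term added. The lemma itself requires neither
$Q_{0}$ nor the model to be invertible.

\subsection{Pointwise bound}

\begin{lemma}\label{lem:continuity}
Let $(x_{k},Q_{k})$ and $(\tilde{x}_{k},\tilde{Q}_{k})$ be given by
Algorithm~\ref{alg:kf} from two starting pairs, and let
$\varepsilon=|\tilde{x}_{0}-x_{0}|+|\tilde{Q}_{0}-Q_{0}|$. Then, for every
$k\geq0$,
\[
\max\bigl\{|\tilde{x}_{k}-x_{k}|,\,|\tilde{Q}_{k}-Q_{k}|\bigr\}
\leq L_{k}(\varepsilon+\varepsilon^{2}),
\]
where
\begin{equation}
L_{k}=\gamma_{k}^{2}|T_{k}|\bigl(1+|T_{k}|+|g_{k}(x_{0})|\bigr),\qquad
\gamma_{k}=1+|S_{k}|(1+|Q_{0}|). \label{eq:L}
\end{equation}
\end{lemma}

\begin{proof}
Omit the index $k$ from $T,S,g,\gamma$. Fix $|v|\leq1$, let $u$ and
$\tilde{u}$ solve (\ref{eq:u}) for the two starting pairs, and put
$w=T^{\ast}v+g(u)$. The two equations read
\[
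u=x_{0}+Q_{0}w,\qquad
\tilde{u}=\tilde{x}_{0}+\tilde{Q}_{0}\bigl(w-S(\tilde{u}-u)\bigr),
\]
and their difference is
\begin{equation}
(I+\tilde{Q}_{0}S)(\tilde{u}-u)=\tilde{x}_{0}-x_{0}+(\tilde{Q}_{0}-Q_{0})w.
\label{eq:difference}
\end{equation}
Since $g(u)=g(x_{0})-SQ_{0}w$, we also have
$(I+SQ_{0})w=T^{\ast}v+g(x_{0})$. Now (\ref{eq:inverse}) and
$|\tilde{Q}_{0}|\leq|Q_{0}|+\varepsilon$ give
\[
|w|\leq\gamma\bigl(|T|+|g(x_{0})|\bigr),\qquad
|(I+\tilde{Q}_{0}S)^{-1}|\leq\gamma(1+\varepsilon).
\]
By Lemma~\ref{lem:equation} and (\ref{eq:difference}),
\[
|\tilde{x}_{k}-x_{k}+(\tilde{Q}_{k}-Q_{k})v|=|T(\tilde{u}-u)|
\leq|T|\,\gamma(1+\varepsilon)\,(1+|w|)\,\varepsilon
\leq L_{k}(\varepsilon+\varepsilon^{2}).
\]
The choice $v=0$ gives the bound for the means. For the covariances, note that
$(\tilde{Q}_{k}-Q_{k})v$ is half the difference of the vectors on the left for
$v$ and for $-v$.
\end{proof}

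\section{$L^{p}$ bounds on the sampling error}
\label{sec:lln}

\begin{lemma}\label{lem:lln}
Let $q\geq1$ be an integer, and let $Y_{1},\ldots,Y_{N}$ be i.i.d.\ random
elements of a separable Hilbert space, with $\Vert Y_{1}\Vert_{2q}<\infty$ and
$EY_{1}=0$. Then
\[
\Vert\overline{Y}\Vert_{2q}\leq\frac{q}{\sqrt{N}}\Vert Y_{1}\Vert_{2q}.
\]
\end{lemma}

\begin{proof}
Expand
\[
E\Bigl|\sum_{i=1}^{N}Y_{i}\Bigr|^{2q}
=\sum_{i_{1},\ldots,i_{2q}=1}^{N}
E\bigl(\langle Y_{i_{1}},Y_{i_{2}}\rangle\cdots
\langle Y_{i_{2q-1}},Y_{i_{2q}}\rangle\bigr).
\]
By H\"{o}lder's inequality, each product is integrable, with expectation at
most $\Vert Y_{1}\Vert_{2q}^{2q}$. If some index $i$ occurs exactly once, the
product is linear in $Y_{i}$, and integrating over $Y_{i}$ first gives zero.
Every other tuple has at most $q$ distinct entries, so it can be formed by
choosing a list of $q$ indices, with repetitions allowed, and filling each of
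the $2q$ positions from that list. Hence at most $N^{q}q^{2q}$ terms are
nonzero. Take the $2q$-th root and divide by $N$.
\end{proof}

\begin{lemma}\label{lem:initial}
Let $q\geq1$ be an integer, and let $X_{1},\ldots,X_{N}$ be i.i.d.\ in $V$,
with mean $x_{0}$, covariance $Q_{0}$, and
$\sigma=\Vert X_{1}-x_{0}\Vert_{4q}<\infty$. Then the sampling error
$\varepsilon_{N}=|x_{0}^{N}-x_{0}|+|Q_{0}^{N}-Q_{0}|$ satisfies
\begin{equation}
\Vert\varepsilon_{N}\Vert_{2q}\leq\frac{a_{q}}{\sqrt{N}},\qquad
a_{q}=q\sigma+6q^{2}\sigma^{2}. \label{eq:a}
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_{i}=X_{i}-x_{0}$ and $Z_{i}=Y_{i}\otimes Y_{i}-Q_{0}$. The $Z_{i}$ are
i.i.d.\ with mean zero in $\mathrm{HS}(V)$, and
$\Vert\,|Z_{1}|_{\mathrm{HS}}\Vert_{2q}
\leq\Vert Y_{1}\Vert_{4q}^{2}+E|Y_{1}|^{2}\leq2\sigma^{2}$ by (\ref{eq:HS}).
Since $x_{0}^{N}-x_{0}=\overline{Y}$ and
$Q_{0}^{N}-Q_{0}=\overline{Z}-\overline{Y}\otimes\overline{Y}$, we obtain from
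(\ref{eq:HS}) and Lemma~\ref{lem:lln} that
\[
\Vert\varepsilon_{N}\Vert_{2q}
\leq\Vert\overline{Y}\Vert_{2q}
+\Vert\,|\overline{Z}|_{\mathrm{HS}}\Vert_{2q}
+\Vert\overline{Y}\Vert_{4q}^{2}
\leq\frac{q\sigma}{\sqrt{N}}+\frac{2q\sigma^{2}}{\sqrt{N}}
+\frac{4q^{2}\sigma^{2}}{N}\leq\frac{a_{q}}{\sqrt{N}}.\qedhere
\]
\end{proof}

\section{Convergence of the square root filter}
\label{sec:convergence}

We can now prove \cite[Theorem~6.1]{KM}, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $V$ be a separable Hilbert space of finite or infinite dimension. Consider
a distribution on $V$ with finite moments of every order, mean $x_{0}$, and
covariance $Q_{0}$. Start Algorithm~\ref{alg:kf} from $(x_{0},Q_{0})$, and
Algorithm~\ref{alg:srf} from $N$ independent samples of this distribution.
Then, for all $k\geq0$, $1\leq p<\infty$, and $N\geq1$,
\[
\Vert x_{k}^{N}-x_{k}\Vert_{p}\leq\frac{C(p,k)}{\sqrt{N}},\qquad
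\Vert Q_{k}^{N}-Q_{k}\Vert_{p}\leq\frac{C(p,k)}{\sqrt{N}},
\]
where the covariance error is measured in the operator norm. One can take
$C(p,k)=L_{k}(a_{q}+a_{q}^{2})$, with $q=\lceil p\rceil$ and with $L_{k}$ and
$a_{q}$ from (\ref{eq:L}) and (\ref{eq:a}). This constant is bounded in terms
of $p$, $k$, the moments of the initial distribution, and the norms of
$M_{j}$, $b_{j}$, $H_{j}$, $R_{j}^{-1}$, and $d_{j}$ for $j\leq k$,
independently of $N$ and of the dimensions of the state and data spaces.
\end{theorem}

\begin{proof}
By Section~\ref{sec:algorithms}, Lemma~\ref{lem:continuity} applies to every
realization of the ensemble, with
$(\tilde{x}_{k},\tilde{Q}_{k})=(x_{k}^{N},Q_{k}^{N})$. Thus both errors are at
most $L_{k}(\varepsilon_{N}+\varepsilon_{N}^{2})$, and $L_{k}$ is not random.
The errors are measurable, being continuous functions of the initial ensemble.
By Lemma~\ref{lem:initial},
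\[
\Vert\varepsilon_{N}+\varepsilon_{N}^{2}\Vert_{p}
\leq\Vert\varepsilon_{N}\Vert_{2q}+\Vert\varepsilon_{N}\Vert_{2q}^{2}
\leq\frac{a_{q}+a_{q}^{2}}{\sqrt{N}}.
\]
The last assertion follows by taking norms in the definitions of $T_{k}$,
$\psi_{k}(x_{0})$, $g_{k}(x_{0})$, and $S_{k}$, and noting that
$|x_{0}|\leq E|X_{1}|$ and $|Q_{0}|\leq E|X_{1}|^{2}$.
\end{proof}

\begin{remark}
The proof uses only the moment of order $4\lceil p\rceil$, whatever the time
$k$, while the induction in \cite{KM} calls on the moment of order $2^{k+1}p$.
Moreover, if $|T_{j}|$, $|H_{j}|$, $|R_{j}^{-1}|$, and
$|d_{j}-H_{j}\psi_{j}(x_{0})|$ are bounded uniformly in $j$, then $|S_{k}|$
and $|g_{k}(x_{0})|$ are $O(k)$, and so $C(p,k)=O(k^{3})$ for fixed $p$.
\end{remark}

\end{document}
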